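\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{crl}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{op}[theorem]{Open problem}

\newcommand{\bo}{\partial}
\newcommand{\da}{\Delta}
\newcommand{\sm}{\setminus}
\newcommand{\dz}{{\mathbb Z}_2}
\newcommand{\csy}{\text{\rm csy}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\title{The Cheeger constants of a simplex in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meshulam and Wallach proved that the $k$-th Cheeger constant of the
simplex with $n$ vertices is at least $n/(k+2)$, with equality when
$k+2$ divides $n$. For $k=1$, Kozlov showed that equality holds unless
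$n$ is a power of $2$, and that the error is always $O(1/n)$.

We extend both statements to higher dimensions and sharpen the second.
First,
\[h_k(\da^{[n]})=n/(k+2)\]
whenever $n$ has a divisor $N\geq k+2$ of the same parity as $k$. This
covers every even $n$ when $k$ is even, and a set of density $1$ when
$k$ is odd. Second,
\[h_k(\da^{[n]})=n/(k+2)+O(1/n^2)\quad\text{for every odd }k.\]
For $k=1$ this order is optimal, unless the error is zero for all large
$n$. Third, the error tends to $0$ for every fixed $k\geq 1$.

The proofs use cochains made of sets whose elements alternate in parity,
together with packings of cycles which bound their cosystolic norms from
below. We also exhibit a Cheeger graph containing triangles, which
refutes three conjectures of Kozlov.
\end{abstract}

\maketitle

\section{Introduction}

Coboundary expansion is a higher-dimensional version of the edge
expansion of a graph. It arose in the work of Linial and Meshulam,
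\cite{LiM}, on random complexes, and in that of Gromov, \cite{Gr}, on
topological overlap; see also \cite{MaW}. The basic example in both
settings is the simplex $\da^{[n]}$ on the vertex set
$[n]=\{1,\dots,n\}$. We write $h_k(n)$ for its $k$-th Cheeger constant
over $\dz$.

We first recall what is known. Meshulam and Wallach, \cite{MW}, proved
that $h_k(n)\geq n/(k+2)$, with equality when $k+2$ divides $n$. The
general upper bound recorded in \cite{Ko} is $\lceil n/(k+2)\rceil$.
Kozlov, \cite{Ko}, obtained much finer information for $k=1$. He showed
that $h_1(n)=n/3$ if $n$ is not a power of $2$, and that
\begin{equation}\label{eq:koz}
h_1(n)\leq\frac n3+\frac{4n}{3(n^2-8)}\quad\text{for }n=2^d\geq 8.
\end{equation}
He conjectured that $h_1(n)>n/3$ for powers of $2$, and verified this for
$n=4,8$. Renken, \cite{Re}, added the case $n=16$. We are not aware of
any improvement of \eqref{eq:koz}, nor of an analogue of Kozlov's
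theorems for $k\geq 2$.

In this paper we prove that for every fixed $k\geq 1$
\[
h_k(n)-\frac{n}{k+2}=
\begin{cases}
0,&\text{if $n$ has a divisor $N\geq k+2$ with $N\equiv k\pmod 2$;}\\
O(n^{-2}),&\text{for all $n$, if $k$ is odd;}\\
O(n^{-1/3}),&\text{for all $n$, if $k$ is even.}
\end{cases}
\]
For $k=1$ the first line is Kozlov's theorem, and the second takes the
form
\[h_1(n)\leq\frac n3+\frac{16}{n^2-16}\quad\text{for }n=2^d\geq 16,\]
which is stronger than \eqref{eq:koz} for all these $n$. The error term
therefore tends to $0$ in every positive dimension. This is in contrast
with the edge expansion $\lceil n/2\rceil$ of the complete graph. We do
not settle Kozlov's conjecture on powers of $2$. We show that if it
holds then the error for $k=1$ has order exactly $n^{-2}$ along the
powers of $2$, and that if it fails then $h_1(n)=n/3$ for all large $n$.

The paper is arranged as follows. Section~\ref{sect:2} fixes the notation
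and gives weighted forms of two known tools, blowing up and cycle
detection. Section~\ref{sect:3} contains the main work: we introduce the
alternating cochains, which generalize Kozlov's staircase graphs for the
partitions $(t,t-1,\dots,1)$, and analyze two modifications of them. The
three statements above are deduced in Section~\ref{sect:4}.
Section~\ref{sect:5} lists what remains open. The Appendix presents a
Cheeger graph which contains triangles.

\section{Notation and tools}\label{sect:2}

\subsection{The terminology of cochains}

Throughout, $k\geq 1$, $n\geq k+2$, and coefficients are in $\dz$.
Constants in the $O$-notation depend only on $k$. We write $[P]$ for $1$
if the statement $P$ is true and for $0$ otherwise.

A $k$-chain or $k$-cochain of a simplex is identified with its support,
a family of $(k+1)$-element sets. The norm $\|c\|$ is the number of
members of $c$, and $\ev cZ$ is $|c\cap Z|$ modulo $2$. The coboundary
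$\bo^*c$ consists of the $(k+2)$-element sets containing an odd number of
members of $c$, so that $\ev{\bo^*c}{Z}=\ev{c}{\bo Z}$.

For families $X,Y$ on disjoint vertex sets, the join $X*Y$ consists of
the unions $x\cup y$ with $x\in X$, $y\in Y$. A single vertex or set is
treated here as a family with one member. Taking the boundary of a vertex
to be the empty simplex, we have $\bo(X*Y)=\bo X*Y+X*\bo Y$. In
particular, a join of cycles is a cycle.

\begin{df}
The {\bf cosystolic norm} of a $k$-cochain $c$ is
$\|c\|_\csy:=\min_d\|c+\bo^*d\|$, where $d$ runs over the
$(k-1)$-cochains. We call $c$ a {\bf cosystole} if $\|c\|=\|c\|_\csy$.
The $k$-th {\bf Cheeger constant} of $\da^{[n]}$ is
\[h_k(n):=\min_c\frac{\|\bo^*c\|}{\|c\|_\csy},\]
where $c$ runs over the $k$-cochains of $\da^{[n]}$ which are not
coboundaries.
\end{df}

The following is the only outside result needed in our proofs.

\begin{thm}[Meshulam and Wallach, \cite{MW}]\label{thm:mw}
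We have $h_k(n)\geq n/(k+2)$.
\end{thm}

\subsection{Weighted cochains}

Let $w$ assign a positive weight to each element of $[N]$. Put
$w(z):=\prod_{v\in z}w(v)$ for $z\subseteq[N]$, and
\[\|c\|_w:=\sum_{z\in c}w(z),\qquad
\|c\|_{w,\csy}:=\min_d\|c+\bo^*d\|_w.\]
The next lemma extends the blow-up of graphs from
\cite[Subsection 6.1]{Ko}.

\begin{lm}\label{lm:blow}
Assume that the weights are positive integers with sum $n$, and that $c$
is a $k$-cochain of $\da^{[N]}$ which is not a coboundary. Then
\[h_k(n)\leq\|\bo^*c\|_w/\|c\|_{w,\csy}.\]
In particular, $h_k(qN)\leq q\,h_k(N)$ for every positive integer $q$.
\end{lm}

\begin{proof}
Choose $\pi:[n]\to[N]$ with $|\pi^{-1}(v)|=w(v)$ for all $v$. The
pullback $\pi^*c$ consists of the sets which $\pi$ maps bijectively onto
a member of $c$. Pullbacks commute with $\bo^*$, hence
$\|\bo^*\pi^*c\|=\|\bo^*c\|_w$.

Let $c'=\pi^*c+\bo^*d$, and let $s$ be a uniformly random section of
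$\pi$. Since $s^*c'=c+\bo^*s^*d$, we have
$\|s^*c'\|_w\geq\|c\|_{w,\csy}$. A set $z$ on which $\pi$ is injective
lies in the image of $s$ with probability $1/w(\pi(z))$, and other sets
never do. So the expectation of $\|s^*c'\|_w$ is at most $\|c'\|$. This
shows that $\|\pi^*c\|_\csy\geq\|c\|_{w,\csy}$. For the last statement,
give every vertex the weight $q$.
\end{proof}

Our lower bounds for cosystolic norms use a fractional form of the cycle
detection method of Kozlov and Meshulam, \cite[Subsection 2.1]{KM}.

\begin{lm}\label{lm:det}
Let $Z_1,\dots,Z_t$ be $k$-cycles with $\ev c{Z_i}=1$ for all $i$. Let
$\theta_1,\dots,\theta_t\geq 0$ satisfy
$\sum_{i:z\in Z_i}\theta_i\leq w(z)$ for every $(k+1)$-element set $z$.
Then $\|c\|_{w,\csy}\geq\theta_1+\dots+\theta_t$.
\end{lm}

\begin{proof}
Any $c'=c+\bo^*d$ evaluates to $1$ on each $Z_i$, and so has a member in
each $Z_i$. Therefore
$\|c'\|_w\geq\sum_{z\in c'}\sum_{i:z\in Z_i}\theta_i\geq\sum_i\theta_i$.
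\end{proof}

\section{Alternating cochains}\label{sect:3}

\subsection{The definition of alternating cochains}

The elements of a set $z\subseteq[N]$ are always listed as
$z_1<z_2<\cdots$. The {\it parity word} of $z$ is the $0$-$1$ word whose
$i$-th letter is $z_i-i$ modulo $2$.

\begin{df}
We let $L_j(N)$ be the family of subsets of $[N]$ with parity word $0^j$,
and $R_j(N)$ the family of those with parity word $1^j$. We put
$A_j(N):=L_j(N)+R_j(N)$, and omit $N$ when it is clear.
\end{df}

Thus $A_j$ consists of the $j$-element sets whose elements alternate in
parity. The substitution $z_i=2y_i-i$ identifies the members of $L_j(N)$
with the integer sequences $1\leq y_1<\dots<y_j\leq(N+j)/2$. Hence
\begin{equation}\label{eq:count}
\|L_j(N)\|=\binom{\lfloor(N+j)/2\rfloor}{j},\qquad
\|R_j(N)\|=\|L_j(N-1)\|.
\end{equation}

\begin{lm}\label{lm:cob}
Let $z\subseteq[N]$ have $j+1$ elements, and let $1\leq p\leq j+1$.
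\begin{enumerate}
\item[(1)] We have $z\sm\{z_p\}\in L_j$ if and only if the parity word
of $z$ is $0^a1^{j+1-a}$ with $p\in\{a,a+1\}$.
\item[(2)] We have $z\sm\{z_p\}\in R_j$ if and only if the parity word
of $z$ is $1^a0^{j+1-a}$ with $p\in\{a,a+1\}$.
\end{enumerate}
Consequently, $\bo^*L_j=A_{j+1}$.
\end{lm}

\begin{proof}
Deleting $z_p$ removes the $p$-th letter of the parity word and flips all
later letters. This gives (1) and (2). In (1) there are two admissible
values of $p$, except for $a=0$ and $a=j+1$, when there is one. This
gives the last claim.
\end{proof}

In the rest of this section we assume that
\[N\geq k+2,\qquad N\equiv k\pmod 2,\qquad M:=(N+k)/2.\]
Since $(M+1)+(M-k-1)=N$, the formulas \eqref{eq:count} yield
\begin{equation}\label{eq:sizes}
\|L_{k+1}\|=\binom M{k+1},\qquad
\|A_{k+2}\|=\binom{M+1}{k+2}+\binom M{k+2}=\frac N{k+2}\binom M{k+1}.
\end{equation}

These families are classical in polytope theory. By Gale's evenness
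condition, \cite{Ga}, the complements of the members of $A_{k+2}$ are the
facets of the cyclic polytope of dimension $N-k-2$ with $N$ vertices.
Every triangulation of this polytope has $\binom M{k+1}$ maximal
simplices, see \cite{OT}. Lemma~\ref{lm:box} below is a counterpart of
that fact for arbitrary fillings modulo $2$. We will not use this
interpretation.

\subsection{Structure theory of alternating cochains}

\begin{df}
The {\bf box} of $x\in L_{k+1}(N)$ is the $k$-chain
\[Z_x:=\bigl\{\{z_1<\dots<z_{k+1}\}\ \big|\
z_i\in\{x_i,x_i+1\}\text{ for all }i\bigr\}.\]
\end{df}

Since $x_{k+1}\equiv k+1\not\equiv N\pmod 2$, we have $x_{k+1}<N$. So the
members of $Z_x$ are subsets of $[N]$.

\begin{lm}\label{lm:box}
The boxes are pairwise disjoint cycles, and $Z_x\cap L_{k+1}=\{x\}$.
Consequently, $L_{k+1}$ is a cosystole.
\end{lm}

\begin{proof}
Split $x$ into maximal runs $\{a,a+1,\dots,b\}$ of consecutive integers.
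By maximality, the enlarged runs $\{a,\dots,b+1\}$ are pairwise disjoint.
The members of $Z_x$ are precisely the sets obtained from their union by
deleting one element from each enlarged run. Hence $Z_x$ is a join of
boundaries of simplices, and so it is a cycle.

If $z\in Z_x$, then $x_i$ is the element of $\{z_i-1,z_i\}$ which has the
parity of $i$. Thus $z$ determines $x$, and $z\in L_{k+1}$ only when
$z=x$. Lemma~\ref{lm:det}, with all weights and coefficients equal to
$1$, now gives $\|L_{k+1}\|_\csy\geq\|L_{k+1}\|$.
\end{proof}

\subsection{Alternating cochains with three light vertices}

For odd $k$ we will change the total weight by lowering the weights of
three consecutive vertices. We use the convention $\binom a{-1}=0$.

\begin{lm}\label{lm:light}
Assume $N\geq k+4$. Let $w(1)=w(3)=3/4$, $w(2)=1/2$, and $w(v)=1$ for
$4\leq v\leq N$. Then $\|L_{k+1}\|_{w,\csy}\geq\mu>0$ and
$\|A_{k+2}\|_w=\alpha$, where
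\begin{align*}
\mu&:=\frac12\binom M{k+1}+\frac12\binom{M-1}{k+1}
-\frac18\binom{M-2}{k-1}-\frac3{32}\binom{M-3}{k-2},\\
\alpha&:=\frac N{2(k+2)}\binom M{k+1}+\frac{N-2}{2(k+2)}\binom{M-1}{k+1}
-\frac14\binom{M-2}k-\frac7{32}\binom{M-2}{k-1}.
\end{align*}
Moreover,
\begin{equation}\label{eq:excess}
(k+2)\alpha-(N-1)\mu=
\frac3{32}\left((2-k)\binom{M-2}{k-1}+(N-1)\binom{M-3}{k-2}\right).
\end{equation}
\end{lm}

\begin{proof}
Put $V':=[N]\sm\{2,3\}$ and $V'':=[N]\sm\{1,2\}$. The increasing
bijections from these sets to $[N-2]$ preserve parity. So the
restrictions of $L_{k+1}$ and $A_{k+2}$ to either set are copies of
$L_{k+1}(N-2)$ and $A_{k+2}(N-2)$, and each set carries its own
$\binom{M-1}{k+1}$ boxes. We compare $w(z)$ with
\[\varphi(z):=\tfrac12+\tfrac14[z\subseteq V']+\tfrac14[z\subseteq V''].\]
Both depend only on $z\cap\{1,2,3\}$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
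z\cap\{1,2,3\}&\emptyset&\{1\},\{3\}&\{2\}&\{1,3\}&\{1,2\},\{2,3\}&\{1,2,3\}\\
\hline
w(z)&1&3/4&1/2&9/16&3/8&9/32\\
\varphi(z)&1&3/4&1/2&1/2&1/2&1/2
\end{array}
\]

Give every box of $V'$ and of $V''$ the coefficient $1/4$. Give a box
$Z_x$ of $[N]$ the coefficient $9/32$ if $x\supseteq\{1,2,3\}$, the
coefficient $3/8$ if $x\cap\{1,2,3\}=\{1,2\}$, and the coefficient $1/2$
otherwise. The boxes in each of the three families are disjoint, so the
total coefficient of the boxes containing $z$ is at most $\varphi(z)$.
This is at most $w(z)$ in the first four columns of the table.

A set $z$ from the last two columns lies in no box of $V'$ or $V''$. If
it lies in $Z_x$, then $z_1\in\{1,2\}$ and $z_2\in\{2,3\}$ force $x_1=1$
and $x_2=2$. In the last column we also get $x_3=3$. Hence the hypothesis
of Lemma~\ref{lm:det} holds for all $z$. By the substitution
$x_i=2y_i-i$, exactly $\binom{M-2}{k-1}$ members of $L_{k+1}$ contain
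$\{1,2\}$, and $\binom{M-3}{k-2}$ of them contain $\{1,2,3\}$. The
coefficients therefore add up to $\mu$.

We turn to $A_{k+2}$. By \eqref{eq:sizes}, the sum of $\varphi(z)$ over
its members equals the sum of the first two terms of $\alpha$. No member
meets $\{1,2,3\}$ in $\{1,3\}$. The members meeting it in $\{1,2\}$, in
$\{2,3\}$, and in $\{1,2,3\}$ correspond to those of $L_k(N-4)$,
$L_k(N-3)$, and $L_{k-1}(N-3)$ respectively. By \eqref{eq:count} there
are $\binom{M-2}k$, $\binom{M-2}k$, and $\binom{M-2}{k-1}$ of them. On
these members $w-\varphi$ equals $-1/8$, $-1/8$, and $-7/32$. This gives
$\|A_{k+2}\|_w=\alpha$.

Finally, put $P:=\binom{M-2}{k-1}$. The left-hand side of
\eqref{eq:excess} equals
\[\frac12\binom{M-1}k-\frac{k+2}4\binom{M-2}k-\frac{7(k+2)}{32}P
+\frac{N-1}8P+\frac{3(N-1)}{32}\binom{M-3}{k-2}.\]
We have $\binom{M-1}k=\binom{M-2}k+P$, $k\binom{M-2}k=(M-k-1)P$, and
$N-1=2M-k-1$. So the first four terms add up to
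\[\left(\frac12-\frac{M-k-1}4-\frac{7(k+2)}{32}+\frac{2M-k-1}8\right)P
=\frac{3(2-k)}{32}P.\qedhere\]
\end{proof}

\subsection{Adding an odd number of vertices}\label{ssect:extra}

For even $k$ we need a way to change the parity of the number of
vertices. A single new vertex would leave an error of constant size.
Instead we add a large odd number of them, in such a way that their
contributions to the error nearly cancel.

In this subsection $k\geq 2$ is even, $N=2m$, and $r\leq m$ is odd. Put
\[\ell:=\lceil m/r\rceil,\qquad
\mu_0:=\|L_{k+1}\|=\binom{m+k/2}{k+1}=\binom m{k+1}+O(m^k).\]
For $1\leq s\leq r$ define a $(k-1)$-cochain on $[N]$ by
\[g_s:=\begin{cases}
\{x\in L_k\mid x_1\leq 2s\ell\},&\text{if $s$ is odd;}\\
\{x\in R_k\mid x_1>2s\ell\},&\text{if $s$ is even.}
\end{cases}\]
Take new vertices $u_1,\dots,u_r$, and consider the $k$-cochain
\[c:=L_{k+1}+u_1*g_1+\dots+u_r*g_r\]
of the simplex on $[N]\cup\{u_1,\dots,u_r\}$.

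For nonempty $H\subseteq[m]$, let $O_H$ be the join of the $0$-cycles
$\{\{2a-1\},\{2a\}\}$ over $a\in H$. The $O_H$ are pairwise disjoint
cycles, and each parity word of length $|H|$ occurs exactly once in
$O_H$. All but $O(m^k)$ of the $(k+1)$-element subsets of $[N]$ belong to
some $O_H$.

\begin{lm}\label{lm:up}
We have $\|\bo^*c\|\leq\frac N{k+2}\mu_0+r\mu_0+O(r^2m^k)$.
\end{lm}

\begin{proof}
The members of $\bo^*c$ with no new vertex form $A_{k+2}$, which is
counted in \eqref{eq:sizes}. There are $O(r^2m^k)$ members with two new
vertices, and none with more. Those whose only new vertex is $u_s$ form
$u_s*(L_{k+1}+\bo^*g_s)$, the coboundary being taken in $[N]$. It
suffices to show that $L_{k+1}+\bo^*g_s$ has exactly one member in each
$O_K$ with $|K|=k+1$, since its norm is then $\mu_0+O(m^k)$.

For $z\in O_K$ and $1\leq p\leq k+1$, put
$\gamma_p:=[\min(z\sm\{z_p\})\leq 2s\ell]$. These numbers depend only on
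$K$, because $2s\ell$ is even, and they are nondecreasing in $p$. Put
$\gamma_0:=0$ and $\gamma_{k+2}:=1$.

Let $s$ be odd. By Lemma~\ref{lm:cob}(1), the cochain $L_{k+1}+\bo^*g_s$
takes the value $\gamma_a+\gamma_{a+1}$ on the member of $O_K$ with
parity word $0^a1^{k+1-a}$, for $0\leq a\leq k+1$, and vanishes on the
other members. Here $\gamma_{k+2}$ accounts for $L_{k+1}$. Let $s$ be
even. By Lemma~\ref{lm:cob}(2), it takes the value
$(1+\gamma_a)+(1+\gamma_{a+1})$ on the member with parity word
$1^a0^{k+1-a}$, and vanishes on the other members. Here $1+\gamma_0$
accounts for $L_{k+1}$. In both cases exactly one $a$ gives the value $1$.
\end{proof}

\begin{lm}\label{lm:low}
We have $\|c\|_\csy\geq\mu_0+\frac r2\binom mk-O(m^k/r+m^{k-1/2})$.
\end{lm}

\begin{proof}
Let $c'=c+\bo^*d$, and let $b$ be the restriction of $c'$ to $[N]$. By
Lemma~\ref{lm:box}, $\|b\|\geq\mu_0$. For each $k$-element set
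$H\subseteq[m]$ put $y(H):=\ev d{O_H}$. Put also
$\omega(a):=(-1)^{\lceil a/\ell\rceil}$ for $a\in[m]$.

\smallskip
\noindent{\it Step 1: counting the members with one new vertex.}
Let $t:=\lceil\min H/\ell\rceil$, so that $1\leq t\leq r$. We have
$\ev{g_s}{O_H}=1$ exactly for the odd $s\geq t$ and the even $s<t$. The
number of these $s$ is $(r-\omega(\min H))/2$. Since
$\bo(u_s*O_H)=O_H$, we have
\[\ev{c'}{u_s*O_H}=\ev{g_s}{O_H}+y(H).\]
The chains $u_s*O_H$ are pairwise disjoint, and $c'$ has a member in each
one on which it evaluates to $1$. Hence
\begin{equation}\label{eq:S}
\|c'\|\geq\|b\|+\frac r2\binom mk-\frac S2,\quad\text{where}\quad
S:=\sum_{|H|=k}(-1)^{y(H)}\omega(\min H).
\end{equation}

For $|K|=k+1$ the cochain $b$ has an odd number of members in the cycle
$O_K$. Call $K$ {\it bad} if it has more than one, and let $B$ be the
number of bad sets. Then $\|b\|\geq\binom m{k+1}+2B$. So there is a
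constant $C=C(k)$ such that $B>Cm^k$ implies
$\|b\|\geq\mu_0+\binom mk$. In that case the required bound follows from
\eqref{eq:S}, as $|S|\leq\binom mk$. From now on we assume $B\leq Cm^k$,
and we estimate $S$.

Fix a $(k-1)$-element set $\rho\subseteq[m]$. For $a<\min\rho$ write
$y_a:=y(\{a\}\cup\rho)$. Call a pair $a<a'<\min\rho$ bad if
$\{a,a'\}\cup\rho$ is bad, and let $B_\rho$ be the number of bad pairs.

\smallskip
\noindent{\it Step 2: if $a<a'<a''$ and $y_a=y_{a''}\neq y_{a'}$, then
one of the three pairs is bad.}
Put $f(v):=\ev d{v*O_\rho}$, so that $y_a=f(2a-1)+f(2a)$. Consider any
pair $i<j<\min\rho$. For $v\in\{2i-1,2i\}$ and $v'\in\{2j-1,2j\}$ we have
\[\ev b{\{v,v'\}*O_\rho}=[v\text{ is odd and }v'\text{ is even}]
+f(v)+f(v').\]
These four values form a $2\times 2$ matrix over $\dz$. The row $v=2i-1$
has sum $1+y_j$, and the column $v'=2j-1$ has sum $y_i$. If the pair is
not bad, then exactly one entry is $1$. The entry common to this row and
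this column is then the product of the two sums:
\[f(2i-1)+f(2j-1)=y_i(1+y_j).\]
Suppose that none of the three pairs in $\{a,a',a''\}$ is bad, and add up
the three equations. The left-hand sides cancel. The right-hand sides add
up to $1$, since each of the words $010$ and $101$ contains the
subsequence $10$ exactly once. This is a contradiction.

\smallskip
\noindent{\it Step 3: the sequence $(y_a)$ is close to a monotone one.}
Let $D:=\lfloor\sqrt{B_\rho}\rfloor+1$. The sequence has no subsequence
$0^D1^D0^D$ or $1^D0^D1^D$. Indeed, such a subsequence would give $D^3$
triples as in Step 2, with each bad pair in at most $D$ of them, and so
$B_\rho\geq D^2$.

Read the sequence from the left until some value $\varepsilon$ has
occurred $D$ times, and continue until $1+\varepsilon$ has occurred $D$
more times. After this point $\varepsilon$ occurs fewer than $D$ times.
So by altering at most $3D$ terms we obtain a sequence which changes its
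value at most once. The same is true if the sequence ends before the
reading is complete. The sum of $\omega$ over any interval has absolute
value at most $\ell$. Therefore
\[\Bigl|\sum_{a<\min\rho}(-1)^{y_a}\omega(a)\Bigr|\leq 2\ell+6D.\]

Each $H$ is of the form $\{a\}\cup\rho$ with $a<\min\rho$ in exactly one
way, and similarly $\sum_\rho B_\rho=B$. There are at most $m^{k-1}$ sets
$\rho$. By the Cauchy--Schwarz inequality,
\[|S|\leq m^{k-1}(2\ell+6)+6\sqrt{m^{k-1}B}=O(m^k/r+m^{k-1/2}).\]
Together with \eqref{eq:S} and $\|b\|\geq\mu_0$, this proves the lemma.
\end{proof}

\section{Applications of alternating cochains}\label{sect:4}

\subsection{Exact value of the Cheeger constant when the number of
vertices has a suitable divisor}

\begin{thm}\label{thm:main1}
Assume that $n$ has a divisor $N\geq k+2$ with $N\equiv k\pmod 2$. Then
\[h_k(n)=\frac n{k+2}.\]
\end{thm}

\begin{proof}
By Lemma~\ref{lm:box}, $L_{k+1}(N)$ is a nonzero cosystole. By
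Lemma~\ref{lm:cob} and \eqref{eq:sizes}, we get $h_k(N)\leq N/(k+2)$.
Lemma~\ref{lm:blow} gives $h_k(n)\leq n/(k+2)$, and
Theorem~\ref{thm:mw} gives the reverse inequality.
\end{proof}

The case $N=k+2$ is the example of Meshulam and Wallach, and the case
$k=1$ is \cite[Theorem 4.2]{Ko}.

\begin{crl}\label{crl:main1}
If $k$ is even, then $h_k(n)=n/(k+2)$ for all even $n\geq k+2$. If $k$ is
odd, then $h_k(n)=n/(k+2)$ unless $n=2^du$ with $u$ odd and $u\leq k$.
\end{crl}

\begin{proof}
Take $N=n$ in the first case, and the odd part of $n$ in the second.
\end{proof}

\subsection{Bounds for the Cheeger constants in odd dimensions}

\begin{thm}\label{thm:main2}
For every odd $k$ we have
\[0\leq h_k(n)-\frac n{k+2}\leq
\frac{24k^2(k+1)}{k+2}\cdot\frac{1+o(1)}{n^2}\qquad(n\to\infty).\]
For $k=1$ and all $n\geq 16$ we have
\begin{equation}\label{eq:16}
h_1(n)\leq\frac n3+\frac{16}{n^2-16}.
\end{equation}
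\end{thm}

\begin{proof}
Let $n\geq 4(k+3)$. By Corollary~\ref{crl:main1} we may assume that
$n=2^du$ with $u\leq k$, and then $8$ divides $n$. So $n=4(N-1)$, where
$N\geq k+4$ is odd. Let $w$, $\alpha$ and $\mu$ be as in
Lemma~\ref{lm:light}, and let $E$ denote the quantity \eqref{eq:excess}.
The weights $4w=(3,2,3,4,\dots,4)$ are integers with sum $n$. Applying
Lemma~\ref{lm:blow} to $L_{k+1}(N)$ with these weights, we get
\[h_k(n)\leq\frac{4^{k+2}\alpha}{4^{k+1}\mu}
=\frac n{k+2}+\frac{4E}{(k+2)\mu}.\]
Put $P=\binom{M-2}{k-1}$. As $n\to\infty$ we have $M\sim n/8$ and
$N\sim 2M$. Moreover $\binom{M-3}{k-2}=(k-1)P/(M-2)$. Hence
\[E\sim\frac{3k}{32}P,\qquad\mu\sim\frac{M^2}{k(k+1)}P,\]
which gives the first claim. For $k=1$ we have $E=3/32$ and $M-1=n/8$, so
$\mu=(M-1)^2/2-1/8=(n^2-16)/128$. This gives \eqref{eq:16}.
\end{proof}

For example, $h_1(16)\leq 27/5$, whereas \eqref{eq:koz} gives $168/31$.
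The next corollary shows that for $k=1$ the exponent $2$ cannot be
increased, unless the error term is eventually zero.

\begin{crl}\label{crl:dich}
Exactly one of the following statements holds.
\begin{enumerate}
\item[(1)] We have $h_1(n)=n/3$ for all sufficiently large $n$.
\item[(2)] For every $n=2^d\geq 16$ we have
\[\frac8{3n^2}<h_1(n)-\frac n3\leq\frac{16}{n^2-16}.\]
\end{enumerate}
\end{crl}

\begin{proof}
If $h_1(n)=n/3$ for one power of $2$, then by Lemma~\ref{lm:blow} the
same holds for all larger ones, and Corollary~\ref{crl:main1} gives (1).

Otherwise, let $n=2^d\geq 16$, and write $h_1(n)=T/e$, where $e=\|c\|$
and $T=\|\bo^*c\|$ for a cosystole $c$. Each edge lies in $n-2$ triangles
of the simplex, so $T\equiv e(n-2)\equiv 0\pmod 2$. Thus $3T-ne$ is a
positive even integer. Adding the coboundary of a vertex does not
decrease the norm of $c$, so all degrees in the graph $c$ are less than
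$n/2$, and $e<n^2/4$. Hence $h_1(n)-n/3\geq 2/(3e)>8/(3n^2)$. The upper
bound is \eqref{eq:16}.
\end{proof}

\subsection{Bounds for the Cheeger constants in even dimensions}

\begin{thm}\label{thm:main3}
For every even $k\geq 2$ we have $h_k(n)=n/(k+2)+O(n^{-1/3})$.
\end{thm}

\begin{proof}
By Corollary~\ref{crl:main1} we may assume that $n$ is odd and large. Let
$r$ be the largest odd integer not exceeding $n^{1/3}$, and write
$n=2m+r$. Take the cochain $c$ of Subsection~\ref{ssect:extra}.
Lemmas~\ref{lm:up} and~\ref{lm:low} give
\begin{align*}
(k+2)\|\bo^*c\|&\leq 2m\mu_0+(k+2)r\mu_0+O(m^{k+2/3}),\\
n\|c\|_\csy&\geq(2m+r)\mu_0+mr\binom mk-O(m^{k+2/3}).
\end{align*}
Since $(k+1)\mu_0=m\binom mk+O(m^k)$, we obtain
\[(k+2)\|\bo^*c\|-n\|c\|_\csy\leq
r\left((k+1)\mu_0-m\binom mk\right)+O(m^{k+2/3})=O(m^{k+2/3}).\]
Now divide by $(k+2)\|c\|_\csy$, which is at least $\binom m{k+1}$ for
large $n$. The lower bound is Theorem~\ref{thm:mw}.
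\end{proof}

Theorems~\ref{thm:main2} and~\ref{thm:main3} together give the following.

\begin{crl}
For every $k\geq 1$ we have
$\lim_{n\to\infty}\bigl(h_k(n)-n/(k+2)\bigr)=0$.
\end{crl}

\section{Conjectures and open problems}\label{sect:5}

We have not determined $h_k(n)$ in the cases left out by
Corollary~\ref{crl:main1}. In particular, we cannot decide between the
two alternatives of Corollary~\ref{crl:dich}. The second is equivalent to
the following conjecture, which is known for $d\leq 4$ by \cite{Ko,Re}.

\begin{conj}[Kozlov, {\cite[Conjecture 5.1]{Ko}}]
We have $h_1(2^d)>2^d/3$ for all $d\geq 2$.
\end{conj}

Renken's result and \eqref{eq:16} give $16/3<h_1(16)\leq 27/5$.

\begin{op}
Is $h_1(16)=27/5$?
\end{op}

The exponent in Theorem~\ref{thm:main3} comes from balancing the error
terms of Lemmas~\ref{lm:up} and~\ref{lm:low}. We do not claim that it is
optimal.

\begin{op}
For even $k\geq 2$, find the order of $h_k(n)-n/(k+2)$ as $n$ runs over
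the odd integers.
\end{op}

\section{Appendix}\label{sect:6}

\subsection{A Cheeger graph with triangles}

Following \cite{Ko}, a graph on $n$ vertices is a {\it Cheeger graph} if
its edge set is a nonzero cosystole $c$ with
$\|\bo^*c\|=h_1(n)\|c\|$. Conjectures 5.2, 5.3 and 5.4 of \cite{Ko}
assert that Cheeger graphs are triangle-free, that they are bipartite,
and that, with one exception on four vertices, they are staircase graphs.
Staircase graphs are bipartite, so the following example refutes all
three.

\begin{prop}
Join $i,j\in{\mathbb Z}_9$ by an edge when $i-j\in\{\pm3,\pm4\}$, and add
two isolated vertices. The resulting graph on $11$ vertices is a Cheeger
graph containing triangles.
\end{prop}

\begin{proof}
The nine vertices of ${\mathbb Z}_9$ have degree $4$, so there are $18$
edges. The triangles are the three cosets of $\{0,3,6\}$.

To see that the edge set is a cosystole, we check that the graph contains
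at most half of the pairs in every cut. Let $S$ be the side of a cut
which contains $s\leq 4$ vertices of ${\mathbb Z}_9$. Since
$s\leq|S|\leq 6$, the cut has at least $s(11-s)$ pairs. For $s\leq 3$ it
contains at most $4s\leq s(11-s)/2$ edges. An independent set in
${\mathbb Z}_9$ lies within three consecutive residues. So for $s=4$ the
set $S$ spans an edge, and the cut contains at most $16-2=14$ edges, as
required.

An edge whose ends have $t$ common neighbors lies in $11-8+t$ triples
which span exactly one edge. These numbers $t$ add up to $9$. Including
the three triangles, the coboundary has norm $18\cdot 3+9+3=66$. Since
$66/18=11/3$, Theorem~\ref{thm:mw} shows that this is a Cheeger graph.
\end{proof}

\end{document}
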